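# An elementary proof that the Calabi invariant of a pseudo-rotation equals its rotation number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchings and Le Calvez proved, under hypotheses on the boundary circle, that the Calabi invariant of an irrational pseudo-rotation of the disk equals its rotation number. We give a short proof using a square grid, the Jordan–Schoenflies theorem and Green's formula. It applies to every $C^1$ pseudo-rotation, with no boundary hypothesis, and so answers a question of Joly. It also shows that the Birkhoff averages of the action converge uniformly.

## 1. Introduction

Let $\mathbb D$ be the closed unit disk, $\omega$ its standard area form, and $\lambda=\frac12r^2d\varphi$ the usual primitive of $\omega$. An *irrational pseudo-rotation* is a $C^1$ diffeomorphism $f$ of $\mathbb D$ that preserves $\omega$, fixes $0$ and has no other periodic point. Its *action* $A:\mathbb D\to\mathbb R$ is defined by
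$$dA=f^*\lambda-\lambda,\qquad A(0)=0 .$$
Its Calabi invariant is
$$\mathrm{Cal}(f)=\int_{\mathbb D}\Big(A-\int A\,d\mu\Big)\,\omega ,$$
where $\mu$ is an invariant probability measure on $\partial\mathbb D$.

For an isotopy $I=(f_s)$ from the identity to $f$, let $\widetilde{\mathrm{rot}}([I])\in\mathbb R$ be its rotation number on $\partial \mathbb D$. Let $\widetilde{\mathrm{Cal}}([I])$ be the integral, over pairs $(z,z')$, of the number of turns made by $f_s(z')-f_s(z)$. For every $C^1$ diffeomorphism of $\mathbb D$ preserving $\omega$, these quantities are related by
$$\widetilde{\mathrm{Cal}}([I])=\mathrm{Cal}(f)+\pi^2\,\widetilde{\mathrm{rot}}([I]).$$
See [J, Theorem 1.4], where the disk has area $1$. We use this identity only to state the conclusion in two equivalent forms.

**Theorem.** *For every $C^1$ irrational pseudo-rotation $f$,*
$$\frac1n\sum_{i=0}^{n-1}A\circ f^i\longrightarrow 0\quad\text{uniformly on }\mathbb D .$$
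*Consequently $\mathrm{Cal}(f)=0$. Equivalently, $\widetilde{\mathrm{Cal}}([I])=\pi^2\,\widetilde{\mathrm{rot}}([I])$ for every isotopy $I$ from the identity to $f$.*

The consequence follows by integrating the averages against the invariant measures $\omega$ and $\mu$.

### Previous results

- Hutchings [H] proved $\mathrm{Cal}(f)=0$ for smooth pseudo-rotations that are rotations near $\partial\mathbb D$, using embedded contact homology. Building on his theorem, Pirnapasov [P] removed the boundary condition for smooth maps.
- Joly [J] proved it for $C^1$ pseudo-rotations having a sequence of iterates that converges uniformly to the identity. He asked whether it holds for all $C^1$ pseudo-rotations [J, Question 2].
- Le Calvez [L2, Theorem 1.1] proved it for $C^1$ pseudo-rotations whose restriction to $\partial\mathbb D$ is $C^1$-conjugate to a rotation. He extends $f$ to the plane and factors it into maps with generating functions. He then uses an invariant disk of the associated gradient flow, constructed in [L1], and a calculus of winding numbers for topological foliations.
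- Bechara Senior, Le Calvez and Pirnapasov [BLP] obtained the uniform convergence, with the same machinery and the same boundary hypothesis.

### What is new

The main contribution is the proof. It uses no holomorphic curves, generating functions, gradient flows or foliations, and it never extends or perturbs $f$. Its only dynamical input is the existence of the rotation number, statement (1) below. To my knowledge, the removal of the boundary hypothesis in class $C^1$ is also new.

The plan is to show that $A$ is close to a coboundary. We cut the disk into $q$ sectors of small area, along curves running from $0$ to $\partial\mathbb D$. We let $v(z)$ be the integral of $\lambda$ along a path that follows a side of the sector of $z$ and then goes straight to $z$. The curves may be very long and twisted. However, we choose them so that the gap between each curve and the image of the corresponding earlier curve can be crossed by paths of bounded length. This is enough to give $A\approx v\circ f-v$.

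The idea of using curves that are displaced to one side, sweeping an area proportional to $p-q\alpha$ where $\alpha$ is the rotation number, is taken from [L2]. Related families of arcs appear in [BCLP]. Building such curves from chains of small cells goes back to Conley [C] and to brick decompositions [Fl]. The new ingredient is a vertical filling step in this construction (Section 4), which makes the gaps easy to cross.

## 2. Walls and zones

We work in the strip $S=\mathbb R\times[0,1]$, with coordinates $(x,r)$. Put
$$P(x,r)=re^{2\pi i x},\qquad T(x,r)=(x+1,r).$$
The line $r=0$ is the *bottom* of $S$. Since $f$ is $C^1$, it lifts to a homeomorphism $F$ of $S$ with $PF=fP$ and $FT=TF$. On the bottom, $F$ is given by the action of $Df(0)$ on rays.

By Franks' generalization of the Poincaré–Birkhoff theorem [Fr], there is an irrational number $\alpha$ such that
$$\frac{x\circ F^n-x}{n}\longrightarrow\alpha\quad\text{uniformly on }S. \tag{1}$$
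This is the standard fact by which the rotation number of a pseudo-rotation is defined; see [L2, §1.1].

Lengths, areas and integrals of $\lambda$ in $S$ are pulled back by $P$, and $|X|$ denotes the area of $X$. Thus $S/T$ has area $\pi$, vertical segments have length at most $1$, and $\lambda$ vanishes along the bottom. The map $F$ preserves area and multiplies lengths by at most
$$K=\max\|Df\|\ge1 .$$
The paths along which we integrate are finite concatenations of straight segments and $F$-images of straight segments, so their projections are piecewise $C^1$. If $\sigma$ runs from the bottom to $z$, then
$$\int_{F\sigma}\lambda-\int_\sigma\lambda=A(Pz). \tag{2}$$

A *wall* is a simple path $\gamma$ of this kind from the bottom to the top of $S$, meeting $\partial S$ only at its ends. It divides $S$ into a closed left side $L(\gamma)$ and a closed right side $R(\gamma)$, whose intersection is $\gamma$.

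Write $\gamma\le\gamma'$ if $L(\gamma)\subset L(\gamma')$. The two walls are allowed to touch. The *zone* between them is
$$[\gamma,\gamma']=R(\gamma)\cap L(\gamma').$$

**Definition.** The zone $[\gamma,\gamma']$ is *thin* if from each of its points there are two paths in the zone, each of length at most $2K$, one ending on $\gamma$ or on the bottom, and the other ending on $\gamma'$ or on the bottom.

## 3. Integrating $\lambda$ in a zone

A *route to $z$* in a zone $Z$ is a path from the bottom to $z$ made of two parts:

- a *stem*, which is an initial arc of one of the two walls of $Z$, or a single point of $Z$ on the bottom;
- a *tail*, which is a path in $Z$ of length at most $3K$.

Put $\varepsilon(Z)=|Z|+7K\sqrt{|Z|}$.

**Lemma 1.** *The integrals of $\lambda$ along two routes in $Z$ to the same point differ by at most $\varepsilon(Z)$.*

*Proof.* Let $\ell$ be a loop in $Z$. Its winding number $w_\ell$ in the $(x,r)$-plane vanishes outside $Z$, because every point outside $Z$ can be joined to infinity avoiding $Z$. Up to a global sign, the winding number $w_{P\ell}(\zeta)$ of the projected loop is the sum of $w_\ell$ over $P^{-1}(\zeta)$, for almost every $\zeta$. Green's formula $\int_\ell\lambda=\int w_{P\ell}\,\omega$ therefore gives
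$$\Big|\int_\ell\lambda\Big|\le |Z|\,\sup|w_\ell| . \tag{3}$$
It also gives
$$\Big|\int_\ell\lambda\Big|\le\int_{P(Z)}\Big(\frac1{2\pi}\int_{P\ell}\frac{|d\xi|}{|\xi-\zeta|}\Big)\,\omega(\zeta)\le \operatorname{length}(\ell)\sqrt{|Z|/\pi}. \tag{4}$$
For the last inequality, note that among sets of area at most $|Z|$, the integral of $1/|\xi-\zeta|$ in $\zeta$ is largest on the disk of area $|Z|$ centred at $\xi$. There it equals $2\sqrt{\pi|Z|}$.

Now take two routes to the same point, with stems $s_1,s_2$ and tails $t_1,t_2$. Erasing loops from the path $t_1t_2^{-1}$ gives a simple arc $c$, possibly a point, with the same ends and with length at most $6K$. Let $\rho$ be the path that goes down $s_2$, along the bottom and up $s_1$, with any backtracking cancelled. The difference of the two integrals is
$$\int_{t_1t_2^{-1}c^{-1}}\lambda+\int_{c\rho}\lambda .$$
By (4), the first term has absolute value at most $12K\sqrt{|Z|/\pi}\le7K\sqrt{|Z|}$.

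For the second term we may assume that $\rho$ is not constant. Keeping its ends fixed, push $\rho$ slightly out of $Z$: to the left of the left wall, below the bottom, and to the right of the right wall. This turns $c\rho$ into a simple closed curve, even if the walls touch. Thus $c\rho$ is a uniform limit of simple closed curves, and $|w_{c\rho}|\le1$. By (3), the second term has absolute value at most $|Z|$. ∎

Every $z\in Z$ has a *standard route*. Its tail is the vertical segment found by descending from $z$ until one first meets a wall of $Z$ or the bottom. If both walls are met at once, use the left one for the stem. This tail has length at most $1$. Define
$$v_Z(z)=\text{the integral of $\lambda$ along the standard route to $z$ in $Z$}.$$

**Lemma 2.** *Let $\gamma_0\le\gamma_1\le\gamma_2$ be walls and $U=[\gamma_0,\gamma_2]$. Suppose that one of the zones $[\gamma_0,\gamma_1]$, $[\gamma_1,\gamma_2]$ is thin. If $Z$ is either of these two zones, then $|v_U-v_Z|\le2\varepsilon(U)$ on $Z$.*

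*Proof.* Call the thin zone $G$. By thinness, each $y\in G$ has a route $\sigma_y$ in $G$ whose tail has length at most $2K$, and whose stem lies on the outer wall of $G$ or on the bottom. This is also a route in $U$. Applying Lemma 1 in $G$ and in $U$ proves the claim for $Z=G$.

Let $Z$ be the other zone, and consider the standard route to $z$ in $Z$. If its stem lies on the outer wall of $Z$ or on the bottom, it is a route in $U$, and Lemma 1 applies.

Otherwise the stem follows $\gamma_1$ to a point $y$, so the stem is itself a route to $y$ in $G$. Replace it by $\sigma_y$. By Lemma 1, this changes the integral by at most $\varepsilon(G)\le\varepsilon(U)$. The new path is a route to $z$ in $U$, with a tail of length at most $2K+1\le3K$. Applying Lemma 1 in $U$ finishes the proof. ∎

## 4. Walls with thin gaps

**Lemma 3.** *Let $p$ and $q\ge1$ be integers with $p/q>\alpha$. There are polygonal walls $\Gamma_k$, $k\in\mathbb Z$, such that*
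$$\Gamma_k\le\Gamma_{k+1},\qquad \Gamma_{k+q}=T\Gamma_k,\qquad F\Gamma_{k-p}\le\Gamma_k,$$
*and every gap $G_k=[F\Gamma_{k-p},\Gamma_k]$ is thin.*

*Proof.* **Step 1: the grid.** Tile $S$ by the closed squares of the grid $\frac1N\mathbb Z^2$, where $N\ge7$ is a large multiple of $q$. A segment contained in one column has length at most $1+2\pi/N<2$.

Write $Q\to Q'$ if the $F$-image of the interior of the square $Q$ meets the interior of the square $Q'$. Let $x(Q)$ be the abscissa of the centre of $Q$. We claim that, for $N$ large, there is an integer $M\ge 0$ such that every chain $Q_0\to\dots\to Q_n$ satisfies
$$x(Q_n)\le x(Q_0)+np/q+M. \tag{5}$$
Indeed, (1) gives $m\geq1$ with $x\circ F^m\le x+mp/q-1$. Since $F$ is uniformly continuous in the coordinates $(x,r)$, for large $N$ every chain of $m$ steps satisfies $x(Q_m)\le x(Q_0)+mp/q$. Cutting an arbitrary chain into pieces of $m$ steps and a shorter remainder proves (5).

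If $X$ is a union of squares, let $X^+$ be the union of the successors of its squares, and $X^-$ the union of their predecessors. Then $X^+\supset F(X)$ and $X^-\supset F^{-1}(X)$.

Call $X$ *connected* if its interior is connected. In that case $X^\pm$ is connected too, because it contains the connected open set $F^{\pm1}(\operatorname{int}X)$, which meets the interior of each of its squares. A *stack* of $X$ is a maximal sequence of consecutive squares of $X$ in one column.

**Step 2: forbidden squares.** Let $H_k=\{x\ge k/q\}$. Let $B_k$ be the union of the squares from which, for some $n\ge0$, a chain of $n$ steps leads to a square of $H_{k+np}$. By the definition and (5),
$$B_k=H_k\cup B_{k+p}^-,\qquad B_{k+1}\subset B_k\subset\{x\ge k/q-M\},\qquad B_{k+q}=TB_k. \tag{6}$$
The set $B_k$ is connected, since for each $n$ the $n$-fold predecessor set of $H_{k+np}$ is connected and contains a right half-strip.

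Let $C_k$ be the union of the squares that are not squares of $B_k$. By (6), $C_{k-p}^+\subset C_k$.

**Step 3: vertical filling.** Define, for all $k$ simultaneously,
$$L_k^0=\{x\le k/q-M\},$$
$$L_k^{n+1}=\text{the union of the stacks of $C_k$ that contain a square of }L_k^0\cup(L_{k-p}^n)^+ .$$
By induction on $n$, the set $L_k^0\cup(L^n_{k-p})^+$ is connected and lies in $C_k$, so $L_k^{n+1}$ contains it and is connected. Hence $L_k=\bigcup_nL_k^n$ is a connected union of stacks of $C_k$, and
$$L_k\subset L_{k+1},\qquad L_{k+q}=TL_k,\qquad F(L_{k-p})\subset L_k. \tag{7}$$
Let $R_k$ be the union of the squares that are not squares of $L_k$. It contains $B_k$. The construction has two key properties.

**(a)** *Every stack of $L_k$ is a full column or meets $F(L_{k-p})$.*

**(b)** *Every stack of $R_k$ is a full column or contains a square of $B_{k+p}^-$. In the second case it meets $F^{-1}(R_{k+p})$.*

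Property (a) holds by definition. For (b), a stack of $R_k$ that is not a full column contains a square $Q$ directly above or below a square of $L_k$. Since $L_k$ is a union of stacks of $C_k$, the square $Q$ belongs to $B_k$. Its column contains a square of $C_k$, so $Q$ does not belong to $H_k$. By (6), it belongs to $B_{k+p}^-$. Finally $B_{k+p}\subset R_{k+p}$, so $Q$ meets $F^{-1}(R_{k+p})$.

**Step 4: the walls.** The set $R_k$ is connected. Indeed, by (b), each of its stacks either contains a square of the connected set $B_k$ or is a full column. In the latter case the connected set $L_k$ lies to the left of that column, so all columns to its right belong to $R_k$ and join it to $B_k$.

The grid edges separating a square of $L_k$ from a square of $R_k$ form a finite nonempty graph. Its vertices have even degree inside $S$ and degree one on $\partial S$. It is therefore an edge-disjoint union of simple cycles and of simple arcs with ends on $\partial S$.

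A cycle, an arc with both ends on the same boundary line, or two distinct arcs crossing $S$ would cut off a bounded region. This is impossible, because $L_k$ and $R_k$ are connected and unbounded. So the graph is a single wall $\Gamma_k$, with sides $L_k$ and $R_k$. The three relations in the lemma follow from (7).

**Step 5: thinness.** Let $z\in G_k=F(R_{k-p})\cap L_k$.

By (a), a segment in $L_k$ of length less than $2$ joins $z$ to $F(L_{k-p})$ or to the bottom. Stop it at its first such point. It then lies in $G_k$ and ends on $F\Gamma_{k-p}$ or on the bottom.

By (b), a segment in $R_{k-p}$ of length less than $2$ joins $F^{-1}z$ to $F^{-1}(R_k)$ or to the bottom. Stop it at its first such point and apply $F$. The resulting path starts at $z$, lies in $G_k$, has length at most $2K$, and ends on $\Gamma_k$ or on the bottom. ∎

## 5. Proof of the theorem

Since $\alpha$ is irrational, there are coprime integers $p,q$, with $q$ arbitrarily large, such that
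$$0<p-q\alpha<1/q .$$
Take the walls of Lemma 3, and put
$$Z_k=[\Gamma_{k-1},\Gamma_k],\qquad U_k=[F\Gamma_{k-1-p},\Gamma_k].$$
The zone $U_k$ is divided in two ways, by $\Gamma_{k-1}$ and by $F\Gamma_{k-p}$:
$$U_k=G_{k-1}\cup Z_k=F(Z_{k-p})\cup G_k. \tag{8}$$
Lemma 2 applies to both divisions.

**The zones have small area.** Define
$$\theta(z)=\min\{k: z\in L(\Gamma_k)\},\qquad d=\theta+p-\theta\circ F .$$
Then $z\in Z_{\theta(z)}$, and $\theta-qx$ is bounded and $T$-periodic. The integer $d(z)$ is nonnegative, and counts the indices $i$ for which $Fz\in L(\Gamma_i)\setminus L(F\Gamma_{i-p})$. This last set is $G_i$ up to a set of area zero. By (1),
$$\frac1n\sum_{i=0}^{n-1}d\circ F^i=p-\frac{\theta\circ F^n-\theta}{n}\longrightarrow p-q\alpha\quad\text{uniformly.} \tag{9}$$
Integrating over $S/T$, and using that $F$ preserves area, we get
$$|G_1|+\dots+|G_q|=\pi(p-q\alpha)<\pi/q .$$

The areas of $Z_k$, $G_k$ and $U_k$ are $q$-periodic in $k$. Since $|Z_1|+\dots+|Z_q|=\pi$, some $Z_j$ has area at most $\pi/q$. By (8),
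$$|Z_k|\le|U_k|=|Z_{k-p}|+|G_k| .$$
Apply this successively to $k=j+p,\ j+2p,\dots,\ j+qp$. These indices run once through all residues modulo $q$, so $|U_k|\le2\pi/q$ for every $k$. Hence
$$\varepsilon(U_k)\le\delta_q:=2\pi/q+7K\sqrt{2\pi/q}\qquad\text{for all }k.$$

**The action is almost a coboundary.** Put $v(z)=v_{Z_{\theta(z)}}(z)$. This function is bounded, because the walls are polygonal and there are finitely many of them modulo $T$.

Fix $z\in S$, and write $j=\theta(z)$, $k=\theta(Fz)$ and $l=j+p=k+d(z)$. The point $Fz$ lies in $L(\Gamma_i)$ for $i\ge k$, and in $R(F\Gamma_{i-p})$ for $i<l$. It therefore lies in each of the $2d(z)+3$ zones
$$Z_k,\ U_k,\ G_k,\ U_{k+1},\ \dots,\ G_{l-1},\ U_l,\ F(Z_j).$$
When $d(z)=0$, this list is $Z_k,\ U_k,\ F(Z_j)$. By (8), Lemma 2 applies to each pair of consecutive zones in the list. Thus
$$|v(Fz)-v_{F(Z_j)}(Fz)|\le4\,(d(z)+1)\,\delta_q .$$

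The $F$-image of the standard route to $z$ in $Z_j$ is a route to $Fz$ in $F(Z_j)$, since its tail has length at most $K$. By (2), its integral is $v(z)+A(Pz)$. By Lemma 1, this is within $\delta_q$ of $v_{F(Z_j)}(Fz)$. Combining the two estimates,
$$\big|A\circ P-(v\circ F-v)\big|\le(5+4d)\,\delta_q\qquad\text{everywhere on }S. \tag{10}$$

**Conclusion.** Average (10) along orbits of $F$. The terms in $v$ telescope, and $v$ is bounded. So (9) gives
$$\limsup_{n\to\infty}\ \sup_{\mathbb D}\Big|\frac1n\sum_{i=0}^{n-1}A\circ f^i\Big|\le\big(5+4(p-q\alpha)\big)\,\delta_q\le9\,\delta_q .$$
The left side does not depend on $q$, and $\delta_q\to0$ as $q\to\infty$. This proves the theorem. ∎
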